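\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stable accessibility for flows]{A short proof of the density of stable accessibility for partially hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fisher--Hasselblatt theorem that stable accessibility is \(C^1\) dense among all, volume-preserving, and contact partially hyperbolic flows. The perturbation is a periodic array of copies of one bump.

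The symplectic clause of that theorem needs a correction: no partially hyperbolic flow that preserves a symplectic form on a closed manifold is accessible. We prove the clause for transversely symplectic flows, such as Hamiltonian flows on regular energy levels.
\end{abstract}

\maketitle

\section{Introduction}
Accessibility, the possibility of traveling between any two points along stable and unstable leaves, is the geometric half of the Pugh--Shub approach to stable ergodicity \cite{PS}. Dolgopyat and Wilkinson proved that it holds stably for a \(C^1\)-dense set of partially hyperbolic diffeomorphisms \cite{DW}, and Avila, Crovisier and Wilkinson corrected and extended their argument \cite{ACW}. Fisher and Hasselblatt adapted that argument to flows \cite[Theorem 1.1]{FH}. Our purpose is to prove their theorem directly, from stable manifold theory and the Brouwer fixed point theorem.

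\subsection*{Statement of results}
\begin{theorem}[Density of stable accessibility]\label{main}
Let \(M\) be a closed connected manifold and \(r\ge1\). Every partially hyperbolic \(C^r\) flow on \(M\) is a \(C^1\) limit of \(C^\infty\) flows whose time-1 maps are \(C^1\)-stably accessible. If the given flow is
\begin{itemize}
\item volume-preserving,
\item contact, or
\item transversely symplectic
\end{itemize}
(Definition \ref{categories}), then the approximating flows can be chosen in the same category.
\end{theorem}

Stability here is among all diffeomorphisms, hence also among flows. In place of our last item, \cite{FH} has flows that preserve a symplectic form on \(M\). In that form the statement is false.

\begin{proposition}[Symplectic obstruction]\label{obstruction}
There are partially hyperbolic flows that preserve a symplectic form on a closed manifold, and none of them is accessible.
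\end{proposition}

The obstruction is conservation of energy, and the remedy is to restrict to an energy level. This gives a transversely symplectic flow; see Remark \ref{energy}. We do not revisit the results of \cite{FH} on centralizers or on proper partially hyperbolic subsets.

\subsection*{The method and earlier work}
The proofs in \cite{DW,ACW,FH} construct a family of center disks with long return times, replace each disk by many separated balls through a quantitative covering lemma, and in each ball tune a Brin quadrilateral for each center direction. A topological argument then converts approximate center displacements (``\(\theta\)-accessibility'') into accessibility.

We use no center disks, covering estimates or quadrilateral estimates, and no pasting lemma. Instead we take \emph{one} stable vector \(v\), \emph{one} unstable vector \(w\), and a lattice modulo which the direction of \(v\) is dense. A periodic perturbation turns \(w\) into a vector field whose values span the whole space. Moving along \(v\) brings us arbitrarily close to each of these values, from any starting point, and this makes accessibility classes open. The construction can be carried out over an arbitrary open subset of a small transversal, and no uniformity in the base point is needed. So different perturbations can be kept apart by simply deleting overlaps.

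From \cite{DW,ACW} we keep the idea of a \(C^0\)-small perturbation of fixed \(C^1\) size on a set with long return time. Lemma \ref{limit} plays the part of the stability assertion in \cite[Proposition 1.4]{ACW}. Lemma \ref{criterion} is an instance of the persistence of controllability, which is classical in control theory \cite{Sussmann,Grasse}. The set \(\Delta(\Psi)\) below is a variant of the set of nonopen accessibility classes in \cite{RHRHU}, and the deletion of overlaps recalls the construction of topological towers \cite{BC}. We prove all of these in the form we need. For diffeomorphisms, Feng and Zhu have recently announced \(C^r\)-density of stable accessibility (see \cite[\S1.1]{RH}); we make no use of this.

\section{Background}
Throughout, \(M\) is a smooth closed connected Riemannian manifold of dimension \(d=n+1\). A \(C^r\) flow is the flow of a \(C^r\) vector field, and distances between flows are those between their vector fields. The flows of \(X\) and \(Y\) are \(\Phi=(\varphi^t)\) and \(\Psi=(\psi^t)\). Fixed points count as periodic.

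\begin{definition}[Categories of flows]\label{categories}
The flow of \(X\) is \emph{volume-preserving} if it preserves a given smooth volume \(m\). It is \emph{contact} if \(X\) is the Reeb field of a contact form \(\alpha\), with \(\alpha\) and \(d\alpha\) of class \(C^1\). It is \emph{transversely symplectic} if \(X\) vanishes nowhere and spans the kernel of a closed \(C^1\) 2-form \(\omega\). The volume stays fixed, while \(\alpha\) (as in \cite{FH}) and \(\omega\) are perturbed along with the flow.
\end{definition}

\begin{remark}[Smoothing and flow boxes]\label{boxes}
De Rham's smoothing operators commute with the exterior derivative and converge in \(C^1\) on \(C^1\) forms \cite[\S15]{deRham}. Applying them to \(\iota_Xm\), \(\alpha\) or \(\omega\) shows that smooth flows with smooth forms are \(C^1\) dense in each category. (For \(\omega\), take a smooth section of the new kernel close to \(X\).)

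Let \(X\) be smooth and \(p\) nonperiodic. Identify a transversal through \(p\) with a neighborhood of \(0\) in \(\R^n\). For every \(T\), if \(D\) is a small enough neighborhood of \(0\), then \((t,x)\mapsto\varphi^t(x)\) is a chart on \((-T,T)\times D\), a \emph{flow box}, in which \(X=\partial_t\). We identify \(D\) with \(\{0\}\times D\). By a change of \(x\)-coordinates or by the Darboux theorems we may assume, according to the category, that \(m=dt\wedge dx\), that \(\omega\) is a constant symplectic form in \(x\), or that
\[
\alpha=dt+\lambda,\qquad\lambda_x(u)=\tfrac12\omega(x,u),
\]
where \(\omega=d\alpha\) is a constant symplectic form in \(x\).
\end{remark}

\begin{definition}[Partial hyperbolicity]
The flow \(\Phi\) is \emph{partially hyperbolic} if there are a continuous invariant splitting \(TM=E^s\oplus E^c\oplus E^u\) into nontrivial bundles and positive constants \(C\) and \(\mu_1<\lambda_2\le\mu_2<\lambda_3\), with \(\mu_1<1<\lambda_3\), such that for \(t\ge0\) and unit vectors \(u\in E^c\),
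\[
\|D\varphi^t|_{E^s}\|\le C\mu_1^t,\qquad
C^{-1}\lambda_2^t\le|D\varphi^tu|\le C\mu_2^t,\qquad
\|D\varphi^{-t}|_{E^u}\|\le C\lambda_3^{-t}.
\]
For diffeomorphisms, use integer \(t\). A subscript on a bundle indicates a system other than \(\Phi\).
\end{definition}

\begin{remark}[Stable manifold theory]\label{facts}
Fix \(\mu\) with \(\mu_1<\mu<\min\{\lambda_2,1\}\). We use the following standard facts \cite{HPS,Pesin} and their unstable counterparts.
\begin{itemize}
\item[(a)] \(E^s\) is tangent to a continuous foliation \(W^s\) with \(C^1\) leaves, and \(C^1\) curves tangent to \(E^s\) stay in one leaf. Moreover, \(y\in W^s(x)\) if and only if \(\dist(\varphi^t(x),\varphi^t(y))=O(\mu^t)\) as \(t\to+\infty\).
\item[(b)] Partial hyperbolicity is \(C^1\) open among diffeomorphisms. The bundles, and compact pieces of leaves, vary continuously with the point and the diffeomorphism.
\item[(c)] There are \(\delta,C>0\) such that every \(Y\) with \(\|Y-X\|_{C^1}<\delta\) is partially hyperbolic, \(\|D\psi^t|_{E^s_Y}\|\le C\mu^t\) for \(t\ge0\), and \(E^s_Y\) is the graph of a linear map \(E^s\to E^c\oplus E^u\) of norm at most \(1\).
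\end{itemize}
Pulling a graph back by \(D\varphi^T\) multiplies its norm by \(O((\mu_1/\lambda_2)^T)\). Hence:
\begin{itemize}
\item[(d)] If \(Y\) is as in (c) and \(Y=X\) near \(\varphi^{[0,T]}(x)\), then the distance from \(E^s_Y(x)\) to \(E^s(x)\) tends to \(0\) as \(T\to\infty\), uniformly in \(Y\) and \(x\). The same holds for \(E^u\) with \(\varphi^{[-T,0]}(x)\).
\end{itemize}
\end{remark}

\begin{definition}[Accessibility]
The \emph{accessibility class} of a point consists of the points joined to it by an \emph{\(su\)-path}, a finite concatenation of \(C^1\) arcs in stable or unstable leaves. A system is \emph{accessible} if there is only one class, and \emph{stably accessible} if this holds for all \(C^1\)-close systems.

We call \(x\) \emph{robust} for a partially hyperbolic flow \(\Psi\) if it has a neighborhood \(N\) such that, for every diffeomorphism \(f\) sufficiently \(C^1\)-close to \(\psi^1\), the set \(N\) lies in one accessibility class of \(f\). Let \(\Delta(\Psi)\) be the set of points that are not robust.
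\end{definition}

\begin{lemma}\label{robust}
The set \(\Delta(\Psi)\) is compact, \(\Psi\)-invariant, and a union of stable leaves. If it is empty, then \(\psi^1\) is stably accessible.
\end{lemma}
\begin{proof}
The robust points form an open set. It is invariant because conjugation by \(\psi^t\) is continuous and fixes \(\psi^1\). If \(x\) is robust with neighborhood \(N\) and \(y\in W^s_\Psi(x)\), then \(W^s_f(y')\) meets \(N\) for all \(y'\) near \(y\) and \(f\) near \(\psi^1\), by Remark \ref{facts}(b). So \(y\) is robust. The last assertion holds because \(M\) is compact and connected.
\end{proof}

\section{Accessibility}
By Remark \ref{boxes} it suffices to approximate a smooth partially hyperbolic \(X\) with a smooth form. Fix an arbitrarily small \(\delta\) as in Remark \ref{facts}(c). Call a smooth vector field \(Y\) \emph{admissible} if it is in the category under consideration and \(\|Y-X\|_{C^1}<\delta\). When we say that two admissible fields \emph{agree} on a set, we include their forms.

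Theorem \ref{main} follows from one local construction.

\begin{proposition}[Local perturbation]\label{local}
Every nonperiodic point has a flow box \((-T,T)\times S\), where \(S\) is an open parallelepiped centered at the point and \((-T,T)\times F\) is transverse to \(E^s\) for each closed face \(F\) of \(S\), with the following property. For each open \(U\subset S\) there are admissible fields \(X_\eps\), defined for small \(\eps>0\), such that:
\begin{enumerate}
\item \(X_\eps\) agrees with \(X\) off a compact subset of \((-T,T)\times U\), and \(\|X_\eps-X\|_{C^0}\to0\) as \(\eps\to0\).
\item Each \(z\in U\) has a neighborhood \(N\) in \(M\) such that, for all small \(\eps\), every point of \(N\) is robust for every admissible \(Y\) that agrees with \(X_\eps\) on \((-T,T)\times U\).
\end{enumerate}
\end{proposition}

\subsection*{From local to global}
The fields \(X_\eps\) converge only in \(C^0\), but this is enough to control stable leaves.

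\begin{lemma}[Limits]\label{limit}
Suppose \(\|Y_k-X\|_{C^1}<\delta\) and \(Y_k\to X\) in \(C^0\). Let \(\Delta_k\) be a nonempty compact \(Y_k\)-invariant union of stable leaves of \(Y_k\). If \(\Delta_k\to\Delta\) in the Hausdorff metric, then \(\Delta\) is a \(\Phi\)-invariant union of stable leaves of \(\Phi\).
\end{lemma}
\begin{proof}
We have \(\psi_k^t\to\varphi^t\) uniformly for each \(t\), so \(\Delta\) is invariant. Let \(x_k\in\Delta_k\) converge to \(x\in\Delta\), and work in a small chart at \(x\). By Remark \ref{facts}(c), the stable leaf of \(x_k\) contains a 2-Lipschitz graph through \(x_k\) over a fixed small ball in \(E^s(x)\). Its points \(y\) satisfy \(\dist(\psi_k^t(x_k),\psi_k^t(y))\le C'\mu^t\) for \(t\ge0\), with \(C'\) independent of \(k\). A subsequence of these graphs converges to a graph in \(\Delta\) through \(x\), which lies in \(W^s(x)\) by Remark \ref{facts}(a). Being connected, it lies in the local leaf of \(x\). That leaf is itself a graph over the ball, so the two coincide. Thus \(\Delta\) meets each stable leaf in a set that is open and closed in the leaf.
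\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Distinct periodic points are never forward asymptotic, because they return near their initial positions simultaneously at arbitrarily large times. So every stable leaf contains a nonperiodic point. The stable saturation of an open set is open. By compactness, there are therefore finitely many boxes \((-T_i,T_i)\times S_i\) from Proposition \ref{local} such that every stable leaf meets the open set \(\bigcup_i\varphi^{\R}(S_i)\). With \(T=\max T_i\), put
\[
U_i=S_i\smallsetminus\bigcup_{j<i}\varphi^{[-2T,2T]}(\overline{S_j}).
\]
The sets \(U_i\subset S_i\) are open, and the tubes \((-T_i,T_i)\times U_i\) are pairwise disjoint.

\emph{Every stable leaf contains a point whose orbit meets some \(U_i\).} Indeed, \(\bigcup_j\varphi^\R(\partial S_j)\) lies in countably many hypersurfaces transverse to \(E^s\), so it has measure zero in the leaf. Hence the leaf contains a point whose orbit meets some \(S_i\) and no \(\partial S_j\). For the least such \(i\), this orbit misses \(\overline{S_j}\) for all \(j<i\), so it meets \(U_i\).

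Make the perturbations of Proposition \ref{local} in all the tubes at once. This gives admissible fields \(Y_\eps\) that converge to \(X\) in \(C^0\); let \(\Psi_\eps\) be their flows. Suppose that \(\Delta(\Psi_\eps)\ne\varnothing\) along a sequence \(\eps\to0\), and pass to a Hausdorff limit \(\Delta\). By Lemmas \ref{robust} and \ref{limit}, \(\Delta\) is a nonempty invariant union of stable leaves. So it contains a point \(z\) of some \(U_i\). But by Proposition \ref{local}(2), a fixed neighborhood of \(z\) misses \(\Delta(\Psi_\eps)\) for all small \(\eps\), a contradiction. Thus \(\Delta(\Psi_\eps)=\varnothing\) for small \(\eps\), and Lemma \ref{robust} completes the proof.
\end{proof}

\subsection*{Two lemmas in Euclidean space}
Let \(A,B\) be smooth complete vector fields on \(\R^d\), with flows \(A^s,B^s\). We call \((A,B)\) a \emph{spanning pair} if, for every \(y\), the vectors
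\[
(A^s)^*B(y)=(DA^s(y))^{-1}B(A^s(y)),\qquad s\in\R,
\]
span \(\R^d\).

\begin{lemma}[Spanning criterion]\label{criterion}
For a spanning pair \((A,B)\) and a compact set \(L\subset\R^d\) there are a closed ball \(\cB\supset L\) and \(\eta>0\) with the following property. Let \(A',B'\) be continuous vector fields with \(|A'-A|<\eta\) and \(|B'-B|<\eta\) on \(\cB\). Then every \(y\in L\) is joined to all points of a neighborhood of \(y\) by finite concatenations of integral curves of \(\pm A'\) and \(\pm B'\) in \(\cB\).
\end{lemma}
\begin{proof}
By compactness it suffices to treat \(y\) near a given \(y_0\). Choose \(s_1,\dots,s_d\) such that the matrix \(J\) with columns \((A^{s_j})^*B(y_0)\) is invertible, and for \(u\in\R^d\) put
\[
P(y,u)=(A^{-s_d}\circ B^{u_d}\circ A^{s_d})\circ\dots\circ(A^{-s_1}\circ B^{u_1}\circ A^{s_1})(y).
\]
Then \(P(y_0,0)=y_0\) and \(\partial_uP(y_0,0)=J\). So there is \(\rho>0\) such that
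\begin{equation}\label{degree}
|P(y,J^{-1}u)-y-u|<\rho/2\qquad\text{for }|u|\le\rho
\end{equation}
holds for \(y=y_0\), and hence for \(y\) in a compact neighborhood of \(y_0\). Let \(\cB\) contain all the paths involved in its interior.

Suppose first that \(A',B'\) are smooth, and define \(P'\) from them in the same way. If \(\eta\) is small, then by the Gronwall inequality their paths stay in \(\cB\) and \(P'\) satisfies \eqref{degree}. This uses only the Lipschitz constants of \(A\) and \(B\). For \(|q-y|\le\rho/2\), the map \(u\mapsto u+q-P'(y,J^{-1}u)\) sends the ball \(|u|\le\rho\) into itself. A Brouwer fixed point gives a path from \(y\) to \(q\) with \(3d\) legs of bounded duration. For continuous \(A',B'\), approximate uniformly by smooth fields and apply the Arzel\`a--Ascoli theorem to these paths.
\end{proof}

We write \(\bar u\in\R^n\) for the \(x\)-component of \(u\in\R\times\R^n\). Note that \(n\ge2\).

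\begin{lemma}[The bump]\label{bump}
Let \(Q\subset\R^n\) be nonempty, open and bounded, and let \(w\in\R\times\R^n\) have \(\bar w\ne0\). There are a smooth function \(c\) and a smooth divergence-free vector field \(Z\), both compactly supported in \(Q\), such that the following holds for \(Z\) and for all its multiples by numbers in \((0,1)\). If \(g\) is the time-1 map of the field and
\[
h(t,x)=\bigl(t+c(g(x))-c(x),\,g(x)\bigr),
\]
then the values of the vector field \(h_*w\) on \(\R\times Q\) span \(\R^d\). Given a constant symplectic form \(\omega\) on \(\R^n\), we can also arrange that \(\iota_Z\omega=dK\) with \(K\) compactly supported in \(Q\).
\end{lemma}
\begin{proof}
Take a basis \((a_j,u_j)\) of \(\R\times\R^n\) with all \(u_j\ne0\), and distinct points \(x_1,\dots,x_d\in Q\). Near \(x_j\) let \(Z=u_j\), and let \(c\) be linear with \(c(u_j)=a_j\). Extend these by cutting off \(c\) and a primitive of \(\iota_{u_j}dx\) (or of \(\iota_{u_j}\omega\)). For \(\kappa Z\) with small \(\kappa>0\) we get
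\[
h(0,x_j)-(0,x_j)=\kappa\,(a_j,u_j).
\]
So no nonzero linear functional \(\ell\) satisfies \(\ell\circ h=\ell\).

Now let \(\ell\) annihilate \(h_*w\) on \(\R\times Q\). Near and outside the boundary of this set, \(h\) is the identity. Hence \(\ell(w)=0\) and \(\ell(Dh\,w)=0\) everywhere, so \(\ell\) and \(\ell\circ h\) are constant on each line parallel to \(w\). Each such line leaves \(\R\times Q\), so \(\ell\circ h=\ell\), and thus \(\ell=0\).
\end{proof}

\subsection*{The perturbation}
\begin{proof}[Proof of Proposition \ref{local}, except for contact flows]
Let \(p\) be nonperiodic. Take a flow box \((-3,3)\times D\) at \(p\) as in Remark \ref{boxes}, relatively compact in a larger one. In it, \(E^s\) and \(E^u\) do not depend on \(t\). Pick nonzero \(v\in E^s(p)\) and \(w\in E^u(p)\). Neither is a multiple of \(X(p)\), because \(D\varphi^tX(p)\) is bounded for \(t\in\R\). So \(\bar v\ne0\) and \(\bar w\ne0\).

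Choose a basis of \(\R^n\) in which the coordinates of \(\bar v\) are rationally independent. Let \(\Gamma\) be the lattice it generates and \(Q\) the open fundamental parallelepiped centered at \(0\). By Kronecker's theorem, every half-line with direction \(\bar v\) is dense modulo \(\Gamma\). Take \(c\), \(Z\) and, when there is a form \(\omega\), also \(K\) from Lemma \ref{bump}. Extend them \(\Gamma\)-periodically, and define \(g\) and \(h\) by the same formulas.

\smallskip\noindent\emph{Step 1: the vector field.}
Let \(V=(dc(Z),Z)\). For \(F=c,Z,V,g,h\) put \(F_\eps(y)=\eps F(y/\eps)\), and put \(K_\eps(x)=\eps^2K(x/\eps)\). Call the sets \(\eps(\gamma+\overline Q)\), \(\gamma\in\Gamma\), \emph{cells}. Fix a smooth function \(\beta\) with support in \((-2,-1)\) and integral \(1\). Given an open \(U\subset D\), let
\[
X_\eps=\partial_t+\beta\bigl(t-c_\eps(x)\bigr)\,V_\eps(x)
\]
over each cell contained in \(U\), and let \(X_\eps=X\) elsewhere. For small \(\eps\), the difference \(X_\eps-X\) is smooth and compactly supported in \((-2,-1)\times U\). Its \(C^0\) norm is \(O(\eps)\). Its \(C^1\) norm is at most \(C'\|Z\|_{C^1}\), where \(C'\) depends only on the chart, \(\beta\) and \(c\). Replace \(Z\), once and for all, by a multiple so small that this bound is less than \(\delta\).

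The coordinate change \(t'=t-c_\eps(x)\) preserves \(dt\wedge dx\) and \(\omega\), and in the coordinates \((t',x)\) we have
\[
X_\eps=\partial_{t'}+\beta(t')Z_\eps(x).
\]
This field is divergence-free. In the transversely symplectic case it spans the kernel of the closed form
\begin{equation}\label{form}
\omega+\beta(t')\,dK_\eps\wedge dt'.
\end{equation}
So \(X_\eps\) is admissible and (1) holds. Since \(\int\beta=1\), crossing the perturbed region applies \(g_\eps\) to \(x\), while \(t'\) advances at unit speed. In the original coordinates, if \(x\) lies in a cell contained in \(U\), then
\begin{equation}\label{transition}
\text{the time-2 map of \(X_\eps\) equals \(h_\eps\circ\varphi^2\) near \((-2,x)\).}
\end{equation}

\smallskip\noindent\emph{Step 2: the model.}
Let \(A\) be the constant field \(v\), and let \(B=h_*w\). The field \(B\) depends only on \(x\), is \(\Gamma\)-periodic, and its values span \(\R^d\). The vectors \((A^s)^*B(t,x)=B(x+s\bar v)\) are dense among these values, so \((A,B)\) is a spanning pair. Take \(\cB\) and \(\eta\) from Lemma \ref{criterion} with \(L=\{0\}\times\overline Q\).

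\smallskip\noindent\emph{Step 3: the box.}
Let \(\sigma=\eta/\sup\|Dh\|\le\eta\). We choose \(T>3\) large, and then \(S\subset D\) a small dilate of \(Q\) such that a neighborhood of \([-T,T]\times\overline S\) is a flow box. No face of \(Q\) is parallel to \(\bar v\), so the faces have the required transversality when \(S\) is small.

Let \(U\subset S\), and let \(Y\) be as in (2). Then \(Y=X\) near \([-1,T)\times U\) and near \((-T,-2]\times U\). By Remark \ref{facts}(d) and continuity of \(E^s\) and \(E^u\), we can choose \(T\) and \(S\), independently of \(U\), \(\eps\) and \(Y\), so that
\begin{equation}\label{before}
\dist\bigl(v,E^s_Y(0,x)\bigr)<\sigma,\qquad
\dist\bigl(w,E^u_Y(-2,x)\bigr)<\sigma\qquad(x\in U).
\end{equation}

\smallskip\noindent\emph{Step 4: rescaling.}
Given \(z\in U\), let \(N'\) be the product of \([-\frac12,\frac12]\) with a closed ball in \(U\) about \(z\). Let \(N\) be an open ball about \((0,z)\) whose closure lies in the interior of \(N'\). For small \(\eps\), all cells that meet the projection of \(N'\) lie in \(U\).

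Transport the second estimate in \eqref{before} by \eqref{transition}. The map \(g_\eps\) preserves each cell, \(h_\eps\) changes \(t\) by \(O(\eps)\), and the bundles of \(Y\) do not depend on \(t\) in \((-1,1)\times U\). We obtain
\begin{equation}\label{after}
\dist\bigl(v,E^s_Y(t,x)\bigr)<\eta,\qquad
\dist\bigl(B(x/\eps),E^u_Y(t,x)\bigr)<\eta\qquad\text{on }N'.
\end{equation}
As \(N'\) is compact, \eqref{after} also holds for the bundles of every diffeomorphism \(f\) sufficiently \(C^1\)-close to \(\psi^1\). Let \(a\) and \(b\) be the orthogonal projections of \(v\) and \(B(x/\eps)\) to \(E^s_f\) and \(E^u_f\). These are continuous vector fields on \(N'\), and their integral curves lie in stable and unstable leaves of \(f\).

Each \(y\in N\) lies in \(R(L)\) for a map
\[
R(\tau,\xi)=\bigl(t_0+\eps\tau,\ \eps(\gamma+\xi)\bigr),\qquad t_0\in\R,\ \gamma\in\Gamma.
\]
The set \(R(\cB)\) has diameter \(O(\eps)\), so it lies in \(N'\) for small \(\eps\), uniformly in \(y\). By \eqref{after} and periodicity, \(\eps R^*a=a\circ R\) and \(\eps R^*b=b\circ R\) are \(\eta\)-close to \(A\) and \(B\) on \(\cB\). By Lemma \ref{criterion}, the accessibility class of \(y\) for \(f\) is a neighborhood of \(y\). Since \(N\) is connected, it lies in one class. This proves (2).
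\end{proof}

\subsection*{Contact flows}
An invariant continuous 1-form vanishes on vectors that are contracted in forward or backward time. So the stable and unstable bundles of a contact flow lie in \(\ker\alpha\), and the model must respect this. We replace Euclidean rescaling by Heisenberg rescaling.

\begin{proof}[Proof of Proposition \ref{local} for contact flows]
Keep \(v,w,\Gamma,Q,Z,K,g,\beta\) as above, with \(\omega=d\alpha\). For \(u\in\R^n\) let \(\hat u=(-\lambda_x(u),u)\) be its lift to \(\ker\alpha\) at \((t,x)\).

\smallskip\noindent\emph{Step 1.}
Over the cells contained in \(U\), replace \(\alpha\) by \(\alpha+\beta(t)K_\eps\,dt\). Its differential is \eqref{form} with \(t'=t\). So for small \(\eps\) it is a contact form, with Reeb field
\[
X_\eps=\frac{\partial_t+\beta(t)Z_\eps}{1+\beta(t)\bigl(K_\eps+\lambda(Z_\eps)\bigr)}.
\]
Again \(X_\eps-X\) is \(O(\eps)\) in \(C^0\), and it is less than \(\delta\) in \(C^1\) once \(K\) and \(Z\) are replaced by a fixed small multiple. In place of \eqref{transition}, the time-2 map near \((-2,x)\) has \(x\)-component \(g_\eps\) and \(t\)-component \(t+2+O(\eps)\).

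\smallskip\noindent\emph{Step 2.}
The field \(G=g_*\bar w\) is the \(x\)-component of \(h_*w\), so its values span \(\R^n\). Let \(A\) and \(B\) be the lifts of \(\bar v\) and \(G\). Then \(A^s(t,x)=(t-s\lambda_x(\bar v),\,x+s\bar v)\), which gives
\[
(A^s)^*B(t,x)=\hat u_s-s\,\omega(\bar v,u_s)\,\partial_t,\qquad u_s=G(x+s\bar v),
\]
with the lift taken at \((t,x)\). The \(u_s\) are bounded, and as \(s\to\infty\) they accumulate on every value of \(G\). Some value \(u\) has \(\omega(\bar v,u)\ne0\). Dividing by \(s\) and passing to a limit shows that \(\partial_t\) lies in the span of the vectors \((A^s)^*B(t,x)\). Since the \(u_s\) span \(\R^n\), the pair \((A,B)\) is spanning. Take \(\cB\) and \(\eta\) from Lemma \ref{criterion} as before.

\smallskip\noindent\emph{Step 3.}
Choose \(\eta'>0\) such that \(|u|<\eta'\) implies \(|\hat u|<\eta/2\) on \(\cB\). Choose \(T\) and \(S\) as before, with \(\sigma=\eta'/\sup\|Dg\|\le\eta'\).

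\smallskip\noindent\emph{Step 4.}
Take \(N\) and \(N'\) as before. On \(N'\) the contact form of \(Y\) is \(\alpha\), so \(E^s_Y\) and \(E^u_Y\) are the lifts of their projections to \(\R^n\). The argument for \eqref{after}, applied to \(x\)-components, shows that these projections contain continuous fields \(a\) and \(b\) that are \(\eta'\)-close to \(\bar v\) and \(G(x/\eps)\). Now use the maps
\[
R(\tau,\xi)=\bigl(t_0+\eps^2\tau-\eps^2\lambda_\gamma(\xi),\ \eps(\gamma+\xi)\bigr),
\qquad\text{for which}\quad R^*\alpha=\eps^2\alpha.
\]
Each \(y\in N\) lies in some \(R(L)\). Since \(\eps\gamma\) is bounded, \(R(\cB)\) again has diameter \(O(\eps)\) and lies in \(N'\). The map \(R\) preserves \(\ker\alpha\) and scales \(x\)-components by \(\eps\). So \(\eps R^*\hat a\) and \(\eps R^*\hat b\) are the lifts of \(a\circ R\) and \(b\circ R\), and they are \(\eta/2\)-close to \(A\) and \(B\) on \(\cB\).

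Fix \(\eps\), so that only finitely many \(\gamma\) occur. For \(f\) sufficiently close to \(\psi^1\), projecting \(\hat a\) and \(\hat b\) orthogonally to \(E^s_f\) and \(E^u_f\) changes all these rescaled fields by less than \(\eta/2\). Lemma \ref{criterion} then puts \(N\) in one accessibility class of \(f\), as before.
\end{proof}

\section{Symplectic flows}
\begin{proof}[Proof of Proposition \ref{obstruction}]
For an example, take the suspension of a hyperbolic automorphism of \(\mathbb T^2\) with determinant \(1\), and multiply it by a circle with coordinate \(e\). The flow of \(\partial_t\) is partially hyperbolic and preserves \(dx_1\wedge dx_2+de\wedge dt\).

Now let \(X\) be any partially hyperbolic field that preserves a symplectic form \(\Omega\) on \(M\). The 1-form \(\theta=\iota_X\Omega\) is closed, invariant, and not identically zero. By invariance it vanishes on \(E^s\oplus E^u\), so its integral over any \(su\)-path is \(0\). If the flow were accessible, every path could be closed up by an \(su\)-path. The integral of \(\theta\) over every path would then lie in the countable group of periods of \(\theta\). But the integrals of a nonzero 1-form over paths fill an interval.
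\end{proof}

\begin{remark}[Energy levels]\label{energy}
Let \(M=H^{-1}(0)\) be a regular level of a smooth Hamiltonian on a symplectic manifold. The Hamiltonian flow on \(M\) is transversely symplectic, and our perturbation can be realized by a \(C^2\)-small change of \(H\), with the ambient form \(\Omega\) fixed.

To see this, extend the flow box to coordinates \((t,e,x)\) with \(H=e\) and \(\Omega=de\wedge dt+\omega\). The time-1 map of the Hamiltonian \(-e\,c_\eps(x)\) gives symplectic coordinates \((t',e,x')\) with \(t'=t-c_\eps(x)\), and it preserves the cells. With a cutoff function \(\chi\) equal to \(1\) near \(0\), put
\[
H_\eps=e-\chi(e/\eps)\,\beta(t')\,K_\eps(x')
\]
over the cells contained in \(U\). For small \(\eps\) its zero level is the graph \(e=\beta(t')K_\eps(x')\), and the flow on it is that of \(\partial_{t'}+\beta(t')Z_\eps(x')\), a copy of \(X_\eps\). Since \(x'/\eps\) is a fixed smooth function of \((e/\eps,x/\eps)\) that commutes with lattice translations, \(\|H_\eps-H\|_{C^2}=O(\|K\|_{C^2})\) uniformly in \(\eps\).
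\end{remark}

\end{document}
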